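# A converse to the generalized Borel–Haefliger theorem and sharp lower bounds in real Schubert calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fehér and Matszangosz proved that a closed manifold with an action of $\mathbb Z_2$ or $\mathrm U(1)$, orientable in the second case, is a halving space if its cohomology has a basis of halving cycles. From this they derived lower bounds for real Schubert problems. We show that their condition is also necessary: on such a halving manifold, every nonzero homogeneous class is the class of a halving cycle. For even real and for quaternionic flag manifolds we strengthen their equality of intersection numbers to an equality of intersections. Consequently, their lower bound is attained for every double Schubert problem on every even real partial flag manifold.

## 1. Introduction

A signed count bounds the number of real solutions of an enumerative problem from below. It does not tell us whether solutions of the wrong sign can be avoided. Here is an example.

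**Problem 1.** *Six generic 6-dimensional subspaces of $\mathbb R^{10}$ are given. What is the least possible number of 4-dimensional subspaces meeting each of them in a plane?*

The signed count equals the answer to the complex problem of half the size, namely $\int_{\mathrm{Gr}_2(\mathbb C^5)}[\sigma_1]^6=5$. If we identify $\mathbb R^{10}$ with $\mathbb C^5$ and choose the six subspaces to be complex, the five complex solutions solve the real problem too. We will see that for a generic complex choice there are no others, and that these five are transversal. So the answer is 5.

The theory behind such signed counts goes back to Borel and Haefliger [BH], who compared the mod 2 classes of real varieties with those of their complexifications. Hausmann, Holm and Puppe [HHP] isolated the underlying structure as that of a *conjugation space*. Van Hamel [vH] showed that a closed manifold with involution has this structure if it contains enough *halving cycles*, invariant cycles whose codimension is halved on passing to fixed points. The generalized Borel–Haefliger theorem of Fehér and Matszangosz [FM2, Theorem 4.1] extends this sufficient condition to circle actions and rational cohomology.

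Conjugation spaces have since been characterized by homological purity [PRS], and by maximality together with Kalinin's effectivity [KR, Proposition 2.22]. These criteria do not produce cycles. Our first result turns the generalized Borel–Haefliger theorem into an equivalence. To our knowledge it is new for both groups.

**Theorem 4.1.** *Let $(\Gamma,R)$ be $(\mathbb Z_2,\mathbb F_2)$ or $(\mathrm U(1),\mathbb Q)$, and let $X$ be a closed, connected, $R$-orientable $\Gamma$-manifold. The following are equivalent.*

1. *$X$ is a halving space.*
2. *$X^\Gamma$ is connected and $H^*(X;R)$ has a basis of classes of halving cycles.*
3. *$X^\Gamma$ is connected and every nonzero homogeneous element of $H^*(X;R)$ is the class of a halving cycle.*

The implication (2)⇒(1) is the theorem of [vH] and [FM2]. The converse comes from a realization theorem (Theorem 3.3), which needs no hypothesis on the cohomology of $X$.

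The main examples in [FM2] are $\mathrm{Fl}_{2\mathcal D}(\mathbb R^{2n})$ and $\mathrm{Fl}_{\mathcal D}(\mathbb H^n)$, both with fixed point set $\mathrm{Fl}_{\mathcal D}(\mathbb C^n)$. Write $\sigma_I$ for the double real, respectively quaternionic, Schubert variety whose fixed point set is $\sigma_I^{\mathbb C}$. By [FM2, Theorems 5.2 and 5.7], the $\sigma_I$ and the $\sigma^{\mathbb C}_I$ have the same intersection numbers. We prove that they have the same intersection points.

**Theorem 5.4** (zero-dimensional case). *Suppose that the codimensions of $\sigma_{I^1},\dots,\sigma_{I^m}$ add up to the dimension of the flag manifold. For almost all complete complex flags $F^1,\dots,F^m$,*
$$\bigcap_\nu\sigma_{I^\nu}(F^\nu)=\bigcap_\nu\sigma^{\mathbb C}_{I^\nu}(F^\nu),$$
*and the intersection on the left is transversal.*

**Theorem 6.1.** *For every double real Schubert problem and every quaternionic Schubert problem, the minimum number of solutions over generic configurations equals the number of solutions of the corresponding problem on $\mathrm{Fl}_{\mathcal D}(\mathbb C^n)$.*

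The lower bound is due to [FM2] and [Ma, Proposition 7.1]; see [FK] and [We] for related signed counts. As far as we know, sharpness had been established only in special cases, notably for the four-subspace problems of [FM1], where the solutions are the invariant subspaces of one matrix. For a problem of that family, complex configurations are already considered in [FM2, Section 6.2]. Kleiman's theorem alone does not give Theorem 5.4, because $\mathrm{GL}_n(\mathbb C)$ is not transitive on the ambient manifold and the $\sigma_I$ are not transversal to its orbits.

The same method shows that the lower bound 32 in [FM2, Proposition 7.4] is attained (Corollary 7.2). We also show that the quaternionic count can exceed its minimum (Proposition 6.3), which corrects [FM2, Proposition 6.1]. All references to [FM2] are to its arXiv version.

**Structure of the paper.** Section 2 recalls the definitions and the known implication. In Section 3 we construct halving cycles, and in Section 4 we deduce the converse. Section 5 treats intersections in flag manifolds and is independent of Sections 3 and 4. Section 6 contains the enumerative consequences, and Section 7 deals with degeneracy loci.

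## 2. Halving spaces

Let $(\Gamma,R,D)$ be $(\mathbb Z_2,\mathbb F_2,1)$ or $(\mathrm U(1),\mathbb Q,2)$. Homology and cohomology have coefficients in $R$, so $H^*(B\Gamma)=R[u]$ with $\deg u=D$. Manifolds and actions are smooth, and connected spaces are nonempty. We write
$$\rho:H^*_\Gamma(X)\to H^*(X),\qquad r:H_\Gamma^*(X)\to H^*(X^\Gamma)[u]$$
for the forgetful map and the restriction. The following definitions are those of [FM2].

**Definition 2.1.** A $\Gamma$-space $X$ is a *halving space* if its cohomology lies in degrees divisible by $2D$, and $\rho$ has a graded linear section $\sigma$ with $\deg_u r\sigma(x)=k$ for all nonzero $x\in H^{2Dk}(X)$. The coefficient of $u^k$ defines an injective linear map $\kappa:H^{2Dk}(X)\to H^{Dk}(X^\Gamma)$.

Let $Z$ be a closed subset of a manifold $X$, with finitely many components. It is a *topological subvariety of codimension $c$* if it has a *fat nonsingular set*. This is a relatively open $U\subset Z$ which is a submanifold of codimension $c$, such that $\Sigma=Z\setminus U$ satisfies $H^j(X,X\setminus\Sigma)=0$ for $j\le c$. A point of $Z$ is *regular* if $Z$ is a submanifold of codimension $c$ near it.

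A *cycle* is such a $Z$ with a class in $H^c(X,X\setminus Z)$ that restricts to a generator on a normal disk at every regular point. Over $\mathbb Q$ this allows arbitrary nonzero multiplicities. The image of this class in $H^c(X)$ is denoted by $[Z]$.

If $Z$ is invariant and $z$ is a regular fixed point, the *excess representation* at $z$ is $T_zX/(T_zZ+T_zX^\Gamma)$. The product of its weights is the *excess multiplicity*; for $\Gamma=\mathbb Z_2$ it is 1.

**Definition 2.2.** An invariant cycle $Z$ of codimension $2Dk$ is a *halving cycle* if the following hold.

- $Z$ has an invariant fat nonsingular set $U$ such that $Z^\Gamma\subset X^\Gamma$ is a nonempty topological subvariety of codimension $Dk$ with fat nonsingular set $U^\Gamma$.
- The excess multiplicity takes the same value $\mu_Z$ at all regular fixed points.

**Theorem 2.3** ([FM2, Lemma 3.15, Theorems 3.19 and 4.1]; [vH] for $\mathbb Z_2$). *Let $X$ be a closed, connected, $R$-orientable $\Gamma$-manifold with $X^\Gamma$ connected.*

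*(a) The class of a halving cycle $Z$ of codimension $2Dk$ has an equivariant lift $[Z]_\Gamma$ with $r[Z]_\Gamma=\mu_Z[Z^\Gamma]u^k+(\text{lower powers of }u)$.*

*(b) If $H^*(X)$ has a basis of classes of halving cycles, then $X$ is a halving space.*

*(c) If $X$ is a halving space, then $\sigma[Z]=[Z]_\Gamma$ and $\kappa[Z]=\mu_Z[Z^\Gamma]$ for every halving cycle $Z$.*

## 3. Geometry

In this section $X$ is a closed, connected, $R$-orientable $\Gamma$-manifold of dimension $2Dn$, and $X^\Gamma$ is connected of dimension $Dn$. Then $X^\Gamma$ is $R$-orientable, since for $\Gamma=\mathrm U(1)$ its normal bundle is complex.

We show that the degree bound in Theorem 2.3(a) is the only obstruction to representing a class by a halving cycle. The proof shrinks the support of an equivariant class, first near $X^\Gamma$ and then away from it. It is motivated by the allowable chains of intersection homology [GM], applied to $X/\Gamma$, but does not use that theory.

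### 3.1. Subanalytic sets

A closed $\Gamma$-manifold is equivariantly diffeomorphic to a real analytic submanifold of an orthogonal representation [MS], and we regard $X$ as one. Generators of the ring of invariant polynomials identify $X/\Gamma$ with a compact subanalytic set. We use three standard facts.

- A compact subanalytic set has a subanalytic triangulation, compatible with finitely many given subanalytic subsets, which is an analytic embedding on each open simplex [Hi].
- If $S$ is compact and subanalytic with $\dim S\le d$, a class $\zeta\in H_d(S)$ is a simplicial cycle. Its *support* $|\zeta|$, the set of points where its local class is nonzero, is the union of the closed $d$-simplices with nonzero coefficient.
- Let $Y$ be a closed $R$-orientable manifold of dimension $d+c$. If a closed set $\Sigma\subset Y$ lies in a polyhedron of dimension less than $d$, then $H^j(Y,Y\setminus\Sigma)=0$ for $j\le c$, by Alexander duality.

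Fix $0<k<n$ and put $p=D(n-k)$. The normal representation $W$ of $X^\Gamma$ is a sum of $n$ nontrivial irreducible representations of dimension $D$. Choose an orthogonal splitting of representations
$$W=W'\oplus W'',\qquad \dim W'=p,\quad \dim W''=Dk.$$

Let $\pi:\mathcal N\to X^\Gamma$ be the open tubular neighbourhood of small radius $\varepsilon$ given by the normal exponential map. Triangulate $X^\Gamma$ so finely that the normal bundle has an analytic, isometric, equivariant trivialization near each closed simplex. Let $A$ be the $p$-skeleton and $A'$ the $(p-1)$-skeleton.

For each open $p$-simplex $\tau$, choose such a trivialization and let $L_\tau\subset\pi^{-1}(\tau)$ be the product of $\tau$ with the open $\varepsilon$-ball of $W'$. It is a connected invariant submanifold of dimension $2p$. Put
$$T=(X\setminus\mathcal N)\cup\pi^{-1}(A')\cup\bigcup_\tau L_\tau .$$
This set is compact, invariant and subanalytic. Moreover $T^\Gamma=A$, and each $L_\tau$ is open in $T$.

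### 3.2. Shrinking the support

Let $\xi\in H_\Gamma^{2Dk}(X)$ satisfy $\deg_u r\xi\le k$.

**Lemma 3.1.** *The class $\xi$ vanishes on $X\setminus T$.*

*Proof.* The open set $\Omega=X\setminus T$ is the disjoint union of $\pi^{-1}(X^\Gamma\setminus A)$ and
$$Y=\coprod_\tau\big(\pi^{-1}(\tau)\setminus L_\tau\big).$$
Here $Y$ is a closed submanifold of $\Omega$ of codimension $Dk$, with equivariantly trivial normal bundle. Each set $\pi^{-1}(\tau)\setminus L_\tau$ is equivariantly homotopy equivalent to the unit sphere of $W''$. By the Gysin sequence, the equivariant cohomology of this sphere is $R[u]/(u^k)$. Hence
$$H_\Gamma^{2Dk}(\Omega,\Omega\setminus Y)\cong H_\Gamma^{Dk}(Y)=0.$$

It therefore suffices to show that $\xi$ vanishes in $H^*_\Gamma(\Omega\setminus Y)=H^*(X^\Gamma\setminus A)[u]$. By hypothesis, the coefficients of $r\xi$ have degree at least $Dk$. For $j\ge Dk$ we have $Dn-j\le p$, so
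$$H^j(X^\Gamma\setminus A)\cong H_{Dn-j}(X^\Gamma,A)=0.\qquad\square$$

**Lemma 3.2.** *There is a compact invariant subanalytic set $S$ with $\dim S\le 2p$ and $S^\Gamma=A$, containing each $L_\tau$ as an open subset, such that $\xi$ vanishes on $X\setminus S$.*

*Proof.* Let $g=\dim\Gamma$. Triangulate $T/\Gamma$ with $A$ as a subcomplex, and let $S\subset T$ be the preimage of the $(2p-g)$-skeleton. Then $\dim S\le2p$. Since $p\le 2p-g$, we have $S^\Gamma=A$. The set $L_\tau/\Gamma$ is open in $T/\Gamma$ and has dimension $2p-g$, so it meets no open simplex of larger dimension. Thus $L_\tau\subset S$.

Outside $X^\Gamma$ the stabilizers are finite, of order invertible in $R$. So there the equivariant cohomology of an invariant open set is the cohomology of its orbit space. Also,
$$Q=\big(X\setminus(X^\Gamma\cup S)\big)/\Gamma$$
is a manifold if $\Gamma=\mathbb Z_2$ and an oriented orbifold if $\Gamma=\mathrm U(1)$. In both cases it is an $R$-oriented $R$-homology manifold of dimension $2Dn-g$, and it contains $(T\setminus S)/\Gamma$ as a closed subset. Excising $X^\Gamma\setminus A$ and applying duality in $Q$ gives
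$$H_\Gamma^{2Dk}(X\setminus S,X\setminus T)\cong H^{\mathrm{BM}}_{2p-g}\big((T\setminus S)/\Gamma\big)=H_{2p-g}(T/\Gamma,S/\Gamma)=0,$$
where $H^{\mathrm{BM}}$ is Borel–Moore homology. Hence restriction from $X\setminus S$ to $X\setminus T$ is injective in degree $2Dk$, and Lemma 3.1 finishes the proof. $\square$

### 3.3. Realization by halving cycles

**Theorem 3.3 (Realization theorem).** *Let $X$ be a closed, connected, $R$-orientable $\Gamma$-manifold of dimension $2Dn$, with $X^\Gamma$ connected of dimension $Dn$. A nonzero class $x\in H^{2Dk}(X)$ is the class of a halving cycle if and only if $x=\rho(\xi)$ for some $\xi\in H_\Gamma^{2Dk}(X)$ with $\deg_u r\xi\le k$.*

*Proof.* Necessity is Theorem 2.3(a). For sufficiency, if $k=0$ or $k=n$, take $X$ or a fixed point with a suitable multiplicity. So let $0<k<n$.

By Lemma 3.2, $\xi$ lifts to $H_\Gamma^{2Dk}(X,X\setminus S)$. Forgetting the action gives an invariant class
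$$\zeta\in H^{2Dk}(X,X\setminus S)\cong H_{2p}(S)$$
which maps to $x$. Each $L_\tau$ is a connected $2p$-manifold, open in $S$, so it is either contained in $|\zeta|$ or disjoint from it. Let $C$ be the union of the closed simplices $\bar\tau$ with $L_\tau\subset|\zeta|$. Then
$$C\subset|\zeta|^\Gamma\subset C\cup A'.$$

We now add boundaries to make the fixed point set pure-dimensional. For each $(p-1)$-simplex $e$ of $X^\Gamma$, choose a $Dn$-simplex containing it. In its interior choose two points which span with $e$ a $(p+1)$-simplex $\Delta_e$. Make these choices successively, keeping the new points off the affine spans of the $p$-faces already constructed in the same $Dn$-simplex. This is possible because $p<Dn$.

Every $p$-face of $\Delta_e$ contains a new vertex. So its interior misses $A$, and it meets each of the other constructed $p$-faces in dimension less than $p$.

Let $B'$ be the closed ball of radius $\varepsilon/2$ in $W'$. A local trivialization embeds $\Delta_e\times B'$ equivariantly in $\mathcal N$. Its boundary is an invariant, null-homologous $2p$-sphere with fixed point set $\partial\Delta_e$. On the union of $S$ and these spheres put
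$$\zeta'=\zeta+\sum_e[\partial(\Delta_e\times B')],\qquad Z=|\zeta'|,\qquad C'=C\cup\bigcup_e\partial\Delta_e.$$
The cycle $\zeta'$ is invariant and represents $x$. Since $A'\subset\bigcup_e\partial\Delta_e$, we have $Z^\Gamma\subset C'$.

Call a point of $C'$ *general* if it is interior to one of the closed $p$-simplices making up $C'$ and lies on none of the others. General points are dense in $C'$, and the remaining points form a set of dimension less than $p$. Near a general point exactly one summand of $\zeta'$ is nonzero. There $Z$ is the product of an open piece of the simplex with a ball in $W'$. In particular $Z^\Gamma=C'$, and general points are regular points of $Z$ with excess representation $W''$.

Let $U$ be the set of regular points of $Z$. It is invariant, and $Z\setminus U$ is a closed subset of the $(2p-1)$-skeleton of a triangulation of $Z$. So $U$ is fat. On $U$ the multiplicity of $\zeta'$ is locally constant and nonzero, so $\zeta'$ makes $Z$ a cycle with $[Z]=x$.

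The representation $T_zZ$ is locally constant along the manifold $U^\Gamma$, and it is $\mathbb R^p\oplus W'$ on a dense subset. Hence $U^\Gamma$ has pure dimension $p$, and the excess representation is $W''$ everywhere on it. Finally, $Z^\Gamma\setminus U^\Gamma$ contains no general point, so $U^\Gamma$ is fat in $Z^\Gamma$. Thus $Z$ is a halving cycle. $\square$

The degree bound is preserved by sums and products, which gives the following.

**Corollary 3.4.** *For $X$ as in Theorem 3.3, the classes of halving cycles are exactly the nonzero homogeneous elements of a graded subring of $H^*(X)$.* $\square$

## 4. The converse of the generalized Borel–Haefliger theorem

**Theorem 4.1.** *For a closed, connected, $R$-orientable $\Gamma$-manifold $X$ the following are equivalent.*

1. *$X$ is a halving space.*
2. *$X^\Gamma$ is connected and $H^*(X)$ has a basis of classes of halving cycles.*
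3. *$X^\Gamma$ is connected and every nonzero homogeneous element of $H^*(X)$ is the class of a halving cycle.*

*Proof.* Clearly (3) implies (2), and (2) implies (1) by Theorem 2.3(b).

Assume (1). The top cohomology of $X$ is nonzero, so $\dim X=2Dn$ for some $n$. By the Leray–Hirsch theorem, $H_\Gamma^*(X)$ is a free $R[u]$-module of rank $\dim H^*(X)$. By the localization theorem, $r$ becomes an isomorphism when $u$ is inverted. Hence $\dim H^*(X^\Gamma)=\dim H^*(X)$, and the injection $\kappa$ is onto $H^*(X^\Gamma)$.

It follows that $X^\Gamma$ is connected and that its highest nonzero cohomology is in degree $Dn$. Being closed and $R$-orientable, it has dimension $Dn$. Now Theorem 3.3 applies to each nonzero homogeneous $x$, with $\xi=\sigma(x)$. $\square$

**Remark 4.2.** By Theorem 2.3(c), the formulas $\sigma[Z]=[Z]_\Gamma$ and $\kappa[Z]=\mu_Z[Z^\Gamma]$ therefore describe $\sigma$ and $\kappa$ completely on every such halving manifold. Our cycles are subanalytic and may be singular. We make no claim about smooth or algebraic representatives.

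## 5. Flag manifolds

From now on $\Gamma=\mathrm U(1)$, and dimensions are real unless stated otherwise. "Almost all" refers to Lebesgue measure.

### 5.1. Notation

We treat two cases together.

- In the *real case*, $M$ is $\mathbb C^n$ regarded as a real vector space. The *rank* of a subspace is half its dimension.
- In the *quaternionic case*, $M$ is the right $\mathbb H$-vector space $\mathbb C^n\otimes_{\mathbb C}\mathbb H=\mathbb H^n$. The rank of a subspace is its dimension over $\mathbb H$.

The group $K=\mathrm{GL}_n(\mathbb C)$ acts on $M$ from the left. Let $\Gamma\subset K$ be the scalars of modulus one, and let $J\in\Gamma$ be the scalar $i$. The $J$-invariant subspaces of $M$ are the complex subspaces $E\subset\mathbb C^n$, respectively their extensions $E\otimes_{\mathbb C}\mathbb H$. We call them *complex* in both cases.

For a composition $\mathcal D=(d_1,\dots,d_q)$ of $n$, let $X_{\mathcal D}$ be the manifold of flags $0=V_0\subset\dots\subset V_q=M$ with rank increments $d_a$. It is $\mathrm{Fl}_{2\mathcal D}(\mathbb R^{2n})$ or $\mathrm{Fl}_{\mathcal D}(\mathbb H^n)$, with the circle action of [FM2], and
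$$X_{\mathcal D}^\Gamma=\mathrm{Fl}_{\mathcal D}(\mathbb C^n),\qquad \dim X_{\mathcal D}=4N_{\mathcal D},\qquad N_{\mathcal D}=\sum_{a<b}d_ad_b.$$
Put $\mathcal B=X_{(1,\dots,1)}$.

Let $F\in\mathcal B$, and let $I=(I_1,\dots,I_q)$ be an ordered partition of $\{1,\dots,n\}$ with $\#I_a=d_a$. The Schubert cell $\Omega_I(F)\subset X_{\mathcal D}$ is defined by
$$\operatorname{rk}(V_a\cap F_b)=\#\{t\in I_1\cup\dots\cup I_a: t\le b\}.$$
It is an orbit of the stabilizer of $F$ in $\mathrm{GL}(M)$. Its closure $\sigma_I(F)$ is the variety $\sigma_{DI}^{\mathbb R}$, respectively $\sigma_I^{\mathbb H}$, of [FM2]. Its codimension is $4|I|$, where $|I|$ is the complex codimension of $\sigma_I^{\mathbb C}$. If $F$ is complex, then $\sigma_I(F)$ is $\Gamma$-invariant with fixed point set $\sigma_I^{\mathbb C}(F)$.

We call an intersection of Schubert varieties *transversal* if all its points lie in the open cells and the cells meet transversally there.

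Write $\operatorname{End}(M)=\mathfrak k\oplus\mathfrak s$, where the elements of $\mathfrak k=\mathfrak{gl}_n(\mathbb C)$ commute with $J$ and those of $\mathfrak s$ anticommute with it. These summands are orthogonal for the nondegenerate form $\operatorname{tr}_{\mathbb R}(xy)$. This form identifies $T_V^*X_{\mathcal D}$ with
$$\mathfrak n_V=\{x\in\operatorname{End}(M): xV_a\subset V_{a-1}\text{ for all }a\}.$$
The conormal space at $V$ of the orbit $KV$ is then $\mathfrak n_V\cap\mathfrak s$. That of the Schubert cell of $F$ through $V$ is $\mathfrak n_V\cap\mathfrak n_F$. Put
$$\mathfrak a_V=\mathfrak n_V\cap\mathfrak k .$$
If $V'$ refines $V$, then $\mathfrak a_V\subset\mathfrak a_{V'}$. For complex $V$ and $F$, the space $\mathfrak a_V$ is the cotangent space of the complex flag manifold, and $\mathfrak a_V\cap\mathfrak a_F$ is the conormal space of the complex Schubert cell.

### 5.2. Orbits of the complex group

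The conormal space of a $K$-orbit lies in $\mathfrak s$, but its dimension can be computed in $\mathfrak k$. This will let us use transversality on the complex flag manifold. The finiteness assertion below is a special case of Matsuki's results [Mk].

**Lemma 5.1.** *$K$ has finitely many orbits on $X_{\mathcal D}$, and $\operatorname{codim}KV=\dim\mathfrak a_V$.*

*Proof.* Use the standard inner product on $M$, which $J$ preserves. Let $M_{ab}$ be the orthogonal complement of $(V_{a-1}\cap JV_b)+(V_a\cap JV_{b-1})$ in $V_a\cap JV_b$. As for any pair of filtrations, these complements split both:
$$M=\bigoplus_{a,b}M_{ab},\qquad V_a=\bigoplus_{a'\le a,\ b}M_{a'b}.$$
Moreover $JM_{ab}=M_{ba}$, so $M_{aa}$ is complex.

Suppose that two flags give the same numbers $\dim M_{ab}$. Choose arbitrary isomorphisms between their summands for $a<b$, extend them to $a>b$ using $J$, and choose isomorphisms commuting with $J$ for $a=b$. The result is an element of $K$ carrying one flag to the other. So there are finitely many orbits.

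Define $\phi$ to be $1$ on $M_{ab}$ for $a<b$, and $-1$ for $a>b$. On $M_{aa}$ use coordinates with respect to a basis in $\mathbb C^n$. Let $\phi$ conjugate these coordinates in the real case, and multiply them by $j$ on the left in the quaternionic case. Then $\phi$ is invertible, preserves $V$, and anticommutes with $J$. Hence $x\mapsto\phi x$ is an isomorphism $\mathfrak n_V\cap\mathfrak k\to\mathfrak n_V\cap\mathfrak s$. $\square$

**Lemma 5.2.** *For every $V\in X_{\mathcal D}$ there is a complete complex flag $E$ with $\mathfrak a_V\subset\mathfrak a_E$.*

*Proof.* Each $x\in\mathfrak a_V$ maps the complex subspace $V_a+JV_a$ into $V_{a-1}+JV_{a-1}$. Take for $E$ any complete complex flag containing all these subspaces. $\square$

### 5.3. Galleries

We use galleries in the manner of Bott and Samelson [BS], stratified by $K$-orbits.

A *pattern* is a sequence $\mathcal D_0,\dots,\mathcal D_s$ of compositions of $n$ in which, of any two consecutive terms, one refines the other. Step $t$ is *ascending* if $\mathcal D_t$ refines $\mathcal D_{t-1}$. The *length* and the *codimension* of the pattern are
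$$\ell=\sum_{t\text{ ascending}}(N_{\mathcal D_t}-N_{\mathcal D_{t-1}}),\qquad c=N_{\mathcal D_s}-\ell .$$
A *gallery* is a sequence of flags $W^t\in X_{\mathcal D_t}$ such that at each step the coarser flag is obtained from the finer one by forgetting subspaces.

A *stratum* $\mathcal G$ is the set, assumed nonempty, of all galleries with each $W^t$ in a prescribed $K$-orbit $O_t$. A pattern has finitely many strata. The forgetful maps between consecutive orbits are fibre bundles. So $\mathcal G$ is a manifold, it fibres over both $O_0$ and $O_s$, and
$$\dim\mathcal G=\dim O_0+\sum_{t\text{ ascending}}(\dim O_t-\dim O_{t-1}).\tag{1}$$

**Lemma 5.3 (Gallery lemma).** *For every gallery $(W^0,\dots,W^s)$ in $\mathcal G$,*
$$\dim\mathcal G\le\dim O_0+\dim O_s-4c+\dim(\mathfrak a_{W^0}\cap\mathfrak a_{W^s}).$$

*Proof.* Put $a_t=\dim\mathfrak a_{W^t}$ and $h_t=\dim(\mathfrak a_{W^t}\cap\mathfrak a_{W^s})$. At an ascending step $\mathfrak a_{W^{t-1}}\subset\mathfrak a_{W^t}$, so $h_t-h_{t-1}\le a_t-a_{t-1}$. At any other step $h_t\le h_{t-1}$. Since $h_s=a_s$, summing gives
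$$a_s-h_0\le\sum_{t\text{ ascending}}(a_t-a_{t-1}).$$
By Lemma 5.1, $\dim O_t=4N_{\mathcal D_t}-a_t$. Therefore (1) yields
$$\dim\mathcal G=\dim O_0+4\ell-\sum_{t\text{ ascending}}(a_t-a_{t-1})\le\dim O_0+4\ell-a_s+h_0.$$
Finally, $4\ell-a_s=\dim O_s-4c$. $\square$

For each $I$ there is a pattern of codimension $|I|$ such that *every $V\in\sigma_I(F)$ is the end of a gallery of this pattern starting at $F$*.

To see this, first let $V\in\Omega_I(F)$. Then $M$ is a direct sum of subspaces $L_1,\dots,L_n$ of rank one with
$$F_b=L_1+\dots+L_b,\qquad V_a=\sum_{t\in I_1\cup\dots\cup I_a}L_t.$$
A sequence of $N_{\mathcal D}-|I|$ adjacent transpositions, depending only on $I$, reorders the $L_t$ into a flag refining $V$. Each transposition forgets one subspace and inserts another, and so contributes 1 to the length. A final forgetting step gives $V$. The set of ends of galleries starting at $F$ is compact, so it also contains the closure $\sigma_I(F)$.

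### 5.4. Intersections of Schubert varieties

**Theorem 5.4.** *Let $e=N_{\mathcal D}-\sum_{\nu=1}^m|I^\nu|$. For almost all $(F^1,\dots,F^m)\in(\mathcal B^\Gamma)^m$, the semialgebraic set $\bigcap_\nu\sigma_{I^\nu}(F^\nu)$ is empty or has dimension at most $4e$. If $e=0$, then for almost all such tuples*
$$\bigcap_\nu\sigma_{I^\nu}(F^\nu)=\bigcap_\nu\sigma^{\mathbb C}_{I^\nu}(F^\nu),$$
*and the intersection on the left is transversal in $X_{\mathcal D}$.*

*Proof.* **Step 1: an inequality.** By Kleiman's theorem [Kl], for almost all tuples any choice of complex Schubert cells of $F^1,\dots,F^m$ is transversal, both in $\mathcal B^\Gamma$ and in $X_{\mathcal D}^\Gamma$. We consider only such tuples.

Transversality in $\mathcal B^\Gamma$ says that for *every* $E\in\mathcal B^\Gamma$ the conormal spaces $\mathfrak a_E\cap\mathfrak a_{F^\nu}$ are linearly independent. By Lemma 5.2, the spaces $\mathfrak a_V\cap\mathfrak a_{F^\nu}$ are then independent for every $V\in X_{\mathcal D}$, complex or not. Hence
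$$\sum_\nu\dim(\mathfrak a_V\cap\mathfrak a_{F^\nu})\le\dim\mathfrak a_V.\tag{2}$$

**Step 2: the dimension.** For each $\nu$ choose a stratum $\mathcal G_\nu$ of the pattern of $I^\nu$, with initial orbit $\mathcal B^\Gamma$ and with a final orbit $O$ independent of $\nu$. The fibre product $Y$ of the $\mathcal G_\nu$ over $O$ is a manifold of dimension $\sum_\nu\dim\mathcal G_\nu-(m-1)\dim O$. Taking initial flags defines a smooth map $Y\to(\mathcal B^\Gamma)^m$.

There are finitely many such $Y$. By Sard's theorem we may assume that $(F^\nu)$ is a regular value of all these maps. Suppose that its fibre in $Y$ is nonempty, and let $V\in O$ be the common end of the galleries at one of its points. By Lemma 5.3, inequality (2) and Lemma 5.1, the dimension of the fibre is
$$\begin{aligned}\dim Y-m\dim\mathcal B^\Gamma&\le\dim O-4\sum_\nu|I^\nu|+\sum_\nu\dim(\mathfrak a_V\cap\mathfrak a_{F^\nu})\\&\le\dim O+\dim\mathfrak a_V-4\sum_\nu|I^\nu|=4e.\end{aligned}$$
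The images of these fibres cover $\bigcap_\nu\sigma_{I^\nu}(F^\nu)$. This proves the first assertion.

Now let $e=0$. The intersection is finite and invariant under the connected group $\Gamma$. So it consists of fixed points, and equals the complex intersection. By Step 1 its points lie in the open cells.

**Step 3: transversality.** We may assume that the complex problem has solutions. Let
$$\mathcal I=\{(V,F^1,\dots,F^m)\in X_{\mathcal D}^\Gamma\times(\mathcal B^\Gamma)^m: V\in\Omega_{I^\nu}(F^\nu)\text{ for all }\nu\}.$$
This is a complex manifold of the same dimension as $(\mathcal B^\Gamma)^m$. Choose a point $(\hat V,\hat F^1,\dots,\hat F^m)$ of $\mathcal I$ consisting of coordinate flags, and let $P\subset K$ be the stabilizer of $\hat V$. The map
$$K\times P^m\to\mathcal I,\qquad(g,p_1,\dots,p_m)\mapsto(g\hat V,gp_1\hat F^1,\dots,gp_m\hat F^m)$$
is surjective. In particular $\mathcal I$ is connected.

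At a point of $\mathcal I$, the cells are transversal in $X_{\mathcal D}$ exactly when the sum map
$$\Psi:\bigoplus_\nu(\mathfrak n_V\cap\mathfrak n_{F^\nu})\to\mathfrak n_V$$
is injective. This is a real analytic map of vector bundles of equal rank over $\mathcal I$. All the flags are $J$-invariant, so it splits as $\Psi_{\mathfrak k}\oplus\Psi_{\mathfrak s}$.

The summand $\Psi_{\mathfrak k}$ is the corresponding map for the complex problem. So it is injective on a nonempty Zariski open subset of $K\times P^m$. Such a subset contains a tuple of real matrices.

Let $\phi_0\in\mathfrak s$ be coordinatewise conjugation in the real case, and left multiplication by $j$ in the quaternionic case. It preserves all the flags given by that real tuple. Therefore $x\mapsto\phi_0x$ identifies $\Psi_{\mathfrak k}$ with $\Psi_{\mathfrak s}$ at this point, and $\Psi$ is injective there.

The locus where $\Psi$ is not injective is thus a proper real analytic subset of the connected manifold $\mathcal I$. It has measure zero, and by the equality of dimensions so does its image in $(\mathcal B^\Gamma)^m$. $\square$

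## 6. Applications to enumerative problems

### 6.1. The minimum number of solutions

Let $\sum_\nu|I^\nu|=N_{\mathcal D}$. The associated double real, or quaternionic, Schubert problem asks for the points of $\bigcap_\nu\sigma_{I^\nu}(F^\nu)$, where the flags $F^\nu\in\mathcal B$ are now arbitrary.

Call a configuration *generic* if this intersection is transversal. Generic configurations are dense in $\mathcal B^m$, by Sard's theorem. They form an open set on which the number of solutions is locally constant. Indeed, the implicit function theorem continues each transversal solution uniquely, and compactness excludes new solutions elsewhere.

**Theorem 6.1.** *In both the real and the quaternionic case, the minimum number of solutions over generic configurations is*
$$d=\int_{\mathrm{Fl}_{\mathcal D}(\mathbb C^n)}\prod_\nu[\sigma_{I^\nu}^{\mathbb C}].$$
*It is attained on an open subset of $\mathcal B^m$ that contains almost every complex configuration.*

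*Proof.* By [FM2, Corollaries 5.3 and 5.8], the $\sigma_I$ are cycles with the same structure constants as the $\sigma_I^{\mathbb C}$. So the signed number of solutions is $d$, and every generic configuration has at least $d$ solutions.

By Theorem 5.4, almost every complex configuration is generic and has exactly $d$ solutions. The same then holds in a neighbourhood of it in $\mathcal B^m$. $\square$

**Remark 6.2.** Since the minimum is attained on an open set, it is unchanged if genericity is defined by any smaller dense set of configurations. On real Grassmannians, Vakil [Va] showed that every Schubert problem has a generic real configuration all of whose complex solutions are real. So for double Schubert problems on Grassmannians both the minimum and the maximum are now known. We do not determine which intermediate values occur.

### 6.2. Quaternionic Schubert problems

Proposition 6.1 of [FM2] asserts that a generic quaternionic configuration always has exactly $d$ solutions. Its proof assumes that all local intersection signs agree. The next example shows that they need not, so the quaternionic case of Theorem 6.1 does not follow from cohomology alone.

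**Proposition 6.3.** *The number of lines meeting six generic planes in $\mathbb HP^4$ is 5 on one nonempty open set of configurations, and at least 7 on another.*

*Proof.* The signed count is 5, and the first assertion is Theorem 6.1.

Write $\mathbb H^5=V\oplus\mathbb H^3$ with $V=\mathbb H^2$. The 2-dimensional subspaces near $V$ are the graphs of the maps $(v_1,v_2)\mapsto xv_1+yv_2$, where $x,y\in\mathbb H^3$. Take $0\ne v\in V$ and a nonzero linear form $f$ on $\mathbb H^3$. Such a graph meets the 3-dimensional subspace $v\mathbb H\oplus\ker f$ nontrivially exactly when $f(xv_1+yv_2)=0$.

So for $s\in[0,1]$ the equations
$$x_1=y_1,\quad x_2=y_2i,\quad x_3=y_3j,\quad y_1=y_3,\quad y_2=y_3,\quad x_1+s(ix_2+jx_3)=0$$
describe an instance of our problem, with $V$ as a solution. The first five are independent and do not involve $s$. Their solutions are $y=(t,t,t)$, $x=(t,ti,tj)$ with $t\in\mathbb H$. On this space, the left side of the sixth equation is the real linear map
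$$t\mapsto t+s(iti+jtj).$$
Its eigenvalues on $1,i,j,k$ are $1-2s,\ 1,\ 1,\ 1+2s$, so its determinant is $1-4s^2$.

The coorientation of the sixth Schubert variety at its smooth point $V$ varies continuously with $s$. Hence $V$ is a transversal solution for $s=0$ and for $s=1$, with opposite signs. Take the instance where the sign is negative and perturb it to a generic configuration. The negative solution persists, so there are at least six positive ones. $\square$

## 7. Degeneracy loci in the Grassmannian

The gallery lemma also applies when the given flag is replaced by a translate of the unknown. Let $X=X_{(k,n-k)}$. For $\alpha\in\mathrm{GL}(M)$ and an integer $b$ with $\max(0,2k-n)\le b\le k$, put
$$\Sigma^b(\alpha)=\{V\in X:\operatorname{rk}(V\cap\alpha V)\ge b\},\qquad c(b)=b(n-2k+b).$$
The pairs of subspaces whose intersection has rank exactly $b$ form a $\mathrm{GL}(M)$-orbit $\mathcal O_b\subset X\times X$ of codimension $4c(b)$. We call $\bigcap_\nu\Sigma^{b_\nu}(\alpha_\nu)$ *transversal* if at each of its points the map $V\mapsto(V,\alpha_\nu V)_\nu$ lands in $\prod_\nu\mathcal O_{b_\nu}$ and is transversal to it.

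**Proposition 7.1.** *Let $\sum_{\nu=1}^mc(b_\nu)=k(n-k)$. For almost all $(\alpha_\nu)\in K^m$, the intersection $\bigcap_\nu\Sigma^{b_\nu}(\alpha_\nu)$ is transversal and consists of complex subspaces.*

*Proof.* We follow the three steps of Theorem 5.4.

**Step 1.** Consider the map $E\mapsto(E,\alpha_\nu E)_\nu$ from $\mathcal B^\Gamma$ to $(\mathcal B^\Gamma\times\mathcal B^\Gamma)^m$. Varying the $\alpha_\nu$ moves the second coordinates freely, and each $K$-orbit of pairs submerses onto the first coordinate. By parametric transversality, for almost all $(\alpha_\nu)$ the map is transversal to every product of such orbits. The same holds with $X^\Gamma$ in place of $\mathcal B^\Gamma$.

The conormal space of the orbit of $(E,E')$ is $\{(x,-x):x\in\mathfrak a_E\cap\mathfrak a_{E'}\}$. So for every $E\in\mathcal B^\Gamma$ the map
$$\bigoplus_\nu(\mathfrak a_E\cap\mathfrak a_{\alpha_\nu E})\to\mathfrak a_E,\qquad(x_\nu)\mapsto\sum_\nu(x_\nu-\alpha_\nu^{-1}x_\nu\alpha_\nu)\tag{3}$$
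is injective. Given $V\in X$, choose $E$ by Lemma 5.2. Since $\mathfrak a_{\alpha V}=\alpha\mathfrak a_V\alpha^{-1}$ for $\alpha\in K$, the map (3) restricts to an injection of $\bigoplus_\nu(\mathfrak a_V\cap\mathfrak a_{\alpha_\nu V})$ into $\mathfrak a_V$.

**Step 2.** If $V\in\Sigma^b(\alpha)$, a subspace $U\subset V\cap\alpha V$ of rank $b$ gives the gallery
$$\alpha V,\quad(U\subset\alpha V),\quad U,\quad(U\subset V),\quad V.$$
Its pattern has length $b(k-b)+(k-b)(n-k)$, hence codimension $c(b)$.

Choose strata $\mathcal G_\nu$ whose initial and final orbits all equal one orbit $O$. Let $Y$ consist of the tuples formed by $V\in O$, elements $\alpha_\nu\in K$, and galleries in $\mathcal G_\nu$ from $\alpha_\nu V$ to $V$. Once the galleries are chosen, each $\alpha_\nu$ ranges over a coset of the stabilizer of $V$. So $Y$ is a manifold of dimension
$$\sum_\nu\dim\mathcal G_\nu-(m-1)\dim O+m(\dim K-\dim O).$$
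By Lemmas 5.3 and 5.1 and Step 1, for almost all $(\alpha_\nu)$ a nonempty fibre of $Y\to K^m$ is a manifold of dimension at most
$$\dim O-4k(n-k)+\sum_\nu\dim(\mathfrak a_V\cap\mathfrak a_{\alpha_\nu V})\le0.$$
The intersection is therefore finite. It is $\Gamma$-invariant, so its points are complex. By transversality on $X^\Gamma$, they satisfy $\operatorname{rk}(V\cap\alpha_\nu V)=b_\nu$.

**Step 3.** We may assume that such a solution exists. The complex tuples $(V,(\alpha_\nu))$ with these ranks form a manifold of dimension $\dim K^m$. It is the image of $K\times(P\times P)^m$ under
$$(g,(p_\nu,p'_\nu))\mapsto\big(g\hat V,(gp_\nu w_\nu p'_\nu g^{-1})\big).$$
Here $\hat V$ is a coordinate subspace with stabilizer $P$, and the $w_\nu$ are suitable permutation matrices.

Transversality in $X$ means that formula (3) defines an injection $\bigoplus_\nu(\mathfrak n_V\cap\mathfrak n_{\alpha_\nu V})\to\mathfrak n_V$. Its $\mathfrak k$-part is injective on a nonempty Zariski open set, hence at a tuple of real matrices. Real matrices commute with $\phi_0$, so the $\mathfrak s$-part is injective there too. As before, the non-transversal locus is a proper real analytic subset of a connected manifold, and its image in $K^m$ has measure zero. $\square$

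**Corollary 7.2.** *For four generic linear maps $\alpha_\nu:\mathbb R^8\to\mathbb R^8$, the least possible number of 4-dimensional subspaces $V$ with $\dim(V\cap\alpha_\nu V)=2$ for all $\nu$ is exactly 32.*

*Proof.* Take $n=4$, $k=2$ and $b_\nu=1$. By [FM2, Section 7.3], the complex problem has 32 solutions and the generic real problem has at least 32. Proposition 7.1 gives a transversal real instance with exactly 32 solutions. By compactness and the implicit function theorem, all nearby instances have the same number. $\square$
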